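\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[width=16cm, top=2.5cm, bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\subDG}{\partial^{\mathrm{G}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
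\newcommand{\CC}{\mathrm{C}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

\title{Well-posedness in a simplified model for viscoelastic phase separation via Galerkin approximation and local semiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness theorem of Gau and Hopf for a constant-mobility Cahn--Hilliard model of viscoelastic phase separation. Solutions are obtained by restricting the gradient flow to finite-dimensional affine spaces, and a single energy estimate suffices for the passage to the limit. The energy, although not semiconvex, obeys a uniform subgradient inequality wherever the bulk stress is bounded in $\LL^2$. This reduces the energy-dissipation balance to an argument with difference quotients. The method also yields uniqueness and the energy-dissipation balance for all initial data of finite energy.
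\end{abstract}

{\small
\noindent\textit{Keywords and phrases:} viscoelastic phase separation, Cahn--Hilliard equation, gradient flow, Galerkin method, chain rule, uniqueness.

\noindent\textit{MSC 2020:} 35M33, 35A01, 35A02, 76A10.
}

\section{Introduction}

When a polymer solution demixes, the slow polymer component stores elastic stress, which acts back on the diffusion of the two phases. Zhou, Zhang and E~\cite{ZZE06} proposed a thermodynamically consistent description of this \emph{viscoelastic phase separation} (VPS). Without hydrodynamics and with unit mobility, it couples a phase field $u$ to a scalar bulk stress $q$ on a bounded domain $\Om\subset\R^d$, $d\le3$. The material is described by a potential $F$ with derivative $f$, a bulk modulus $A$ and a relaxation time $\tau$. Following Gau and Hopf~\cite{GH25}, we take as unknowns $u$ and $z$, where
\begin{equation}\label{EQ:q}
q=z-K(u),\qquad K(u):=\int_0^uA(r)\dd r.
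\end{equation}
With $\n$ the outer normal, the system is
\begin{equation}\tag{\textsf{VPS}}\label{EQ:VPS}
\left\{\begin{aligned}
\dot u&=\Delta\bigl(-\Delta u+f(u)-A(u)q\bigr)&&\text{in }(0,\infty)\times\Om,\\
\tau(u)\dot z&=-q&&\text{in }(0,\infty)\times\Om,\\
0&=\nabla u\cdot\n=\nabla\bigl(-\Delta u+f(u)-A(u)q\bigr)\cdot\n&&\text{on }(0,\infty)\times\partial\Om.
\end{aligned}\right.
\end{equation}
The main theorem of~\cite{GH25}, Theorem~2.4 there, states that \eqref{EQ:VPS} is globally well-posed as a gradient flow for initial data $(u^0,z^0)\in\HH^1(\Om)\times\LL^\infty(\Om)$. Our purpose is to prove this theorem in full by elementary means. With little extra work we also strengthen the result for $z^0\in\LL^2(\Om)$ in~\cite[Theorem~2.6]{GH25}. The relaxation limits studied in that paper are a separate question, which we do not revisit.

\subsection{Related literature}

For VPS models with stress diffusion, Brunk and Luk\'a\v{c}ov\'a-Medvid'ov\'a~\cite{BL22} and Brunk~\cite{Bru22} constructed weak solutions by Galerkin approximation; weak--strong uniqueness is treated in~\cite{BL23,Bru22}. System \eqref{EQ:VPS} has no stress diffusion, and the only well-posedness proof for it that we know of is the one in~\cite{GH25}, which uses minimising movements. Gau, Hopf and Liero~\cite{GHL26} have since adapted that scheme to degenerate mobilities, obtaining weak solutions with an energy-dissipation inequality.

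We use no result of~\cite{GH25}, but we owe several ideas to it. These are the variable $z$ and the functional setting, the Taylor expansion of the coupling energy, the propagation of $\LL^\infty$-bounds by the equation for $z$, and the computation behind the stability estimate. A limit passage with only weak convergence of $z$ also occurs there, as a means of extending the existence result to finite-energy data.

The remaining techniques are classical. Chain rules for convex energies go back to Br\'ezis~\cite[Lemme~3.3]{Bre73}; see~\cite[Proposition~2.4]{MRS13} for nonconvex ones. We prove the version we need by difference quotients, in the spirit of Alt and Luckhaus~\cite{AL83}. As in~\cite[Theorem~1.2.5]{AGS05} and~\cite{GH25}, exceptional times are handled by combining lower semicontinuity with the subgradient inequality. Testing an elliptic equation with a truncation of its monotone nonlinearity is a standard device, cf.~\cite{BS73}. So is compensating for nonconvexity by a negative Sobolev norm; see~\cite{HHL26} for a recent instance.

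\subsection{Outline}
Section~\ref{SEC:main} describes the strategy and states the results. Section~\ref{SEC:energy} contains three lemmas on the energy and the chain rule. The theorems are proved in Section~\ref{SEC:proofs}.

\section{Main results}\label{SEC:main}

\subsection{Basic concepts}

Let $\calH_m$ be an affine space over a Hilbert space $H$, let $\calE:\calH_m\to(-\infty,+\infty]$ be an energy, and let $\calG(\bfu):H\to H^*$ be symmetric and positive definite whenever $\calE(\bfu)<\infty$. At such a point, the \emph{Gateaux subdifferential} $\subDG\calE(\bfu)$ consists of the $\bfmu\in H^*$ with
\begin{equation}\label{EQ:gateaux}
\liminf_{h\searrow0}\frac{\calE(\bfu+h\bfv)-\calE(\bfu)}{h}\ge\pair{\bfmu}{\bfv}\quad\text{for all }\bfv\in H.
\end{equation}
At all other points it is empty. We write $\AC^2$ for absolutely continuous curves with square-integrable derivative.

\begin{definition}[Gradient-flow solution]
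A \emph{GF solution} is a curve $\bfu\in\AC^2_\loc([0,\infty);\calH_m)$ such that
\begin{equation}\tag{\textsf{GFE}}\label{EQ:GFE}
-\calG(\bfu(t))\dot\bfu(t)\in\subDG\calE(\bfu(t))\quad\text{for a.e. }t>0.
\end{equation}
\end{definition}

\subsection{Our strategy}

The energy of \eqref{EQ:VPS} does not have compact sublevels, and it is not semiconvex. Each difficulty is removed by one observation.

\paragraph{Compactness is needed only for $u$.}
The equations are affine in $(z,\dot z)$, and these variables are multiplied by bounded functions of $u$. Weak convergence of $z$ therefore suffices, and a Galerkin approximation converges on the strength of the energy estimate alone. This replaces the time-discrete scheme of~\cite{GH25} together with its discrete $\HH^2$- and $\LL^\infty$-bounds, its Cauchy estimate, and the closedness of the subdifferential proved there by Young measures.

\paragraph{Semiconvexity fails only for large $\norm{q}_{\LL^2}$.}
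The loss of convexity caused by the coupling, in a direction $v$, is at most a multiple of $\int_\Om\abs{q}v^2\dd x$. In~\cite{GH25}, the subgradient inequality comes from the bound $\norm{q}_{\LL^\infty}\norm{v}_{\LL^2}^2$. The resulting modulus is only known to be integrable in time, and the chain rule is proved by arc-length reparametrisation and specially chosen Riemann sums. We use the bound $\norm{q}_{\LL^2}\norm{v}_{\LL^4}^2$, which serves in~\cite{GH25} only to identify directional derivatives, and absorb the $\LL^4$-norm into the Dirichlet integral. The modulus is then constant on bounded time intervals.

\subsection{Function spaces, hypotheses, and main results}

\subsubsection{Notation and hypotheses}

We write $\norm{\cdot}_r$ for the norm of $\LL^r(\Om)$, $(v,w):=\int_\Om v\cdot w\dd x$, and $\overline v$ for the mean value of $v$. The space $V:=\{v\in\HH^1(\Om):\overline v=0\}$ carries the norm $\norm{\nabla v}_2$. Its Riesz map is the Neumann Laplacian $-\Delta:V\to V^*$, so $V^*$ has the inner product $(v,w)_*=\pair{v}{(-\Delta)^{-1}w}$, with norm $\norm{\cdot}_*$. Functions of mean zero are embedded in $V^*$ by the $\LL^2$-pairing, and elements of $V^*$ are extended to $\HH^1(\Om)$ by letting them vanish on constants. For a fixed $m\in\R$, put
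\[
H:=V^*\times\LL^2(\Om),\quad X:=V\times\LL^2(\Om)\subset H,\quad\calH_m:=(m,0)+H,\quad\calX_m:=(m,0)+X,
\]
and identify $H^*$ with $V\times\LL^2(\Om)$. For a state $\bfu=(u,z)$, the letter $q$ always has the meaning \eqref{EQ:q}, and likewise with indices. For $\bfu\in\calX_m$ we set
\[
\calE(\bfu):=\int_\Om\Bigl(\frac12\abs{\nabla u}^2+F(u)+\frac12q^2\Bigr)\dd x,\qquad\calG(\bfu)(v,y):=\bigl((-\Delta)^{-1}v,\tau(u)y\bigr),
\]
and $\calE:=+\infty$ on $\calH_m\setminus\calX_m$. The following hypotheses, those of~\cite{GH25}, are in force throughout.

\begin{assumption}
The bounded domain $\Om\subset\R^d$, $d\in\{1,2,3\}$, is convex or of class $\CC^{1,1}$. The potential $F\in\CC^2(\R)$ satisfies $f'=F''\ge-\beta$ with $\beta>0$. If $d\ge2$, then $\abs{f(r)}\le c_1(1+\abs{r}^p)$ for some $c_1>0$ and $p\in[1,\infty)$, where $p\le5$ if $d=3$. The functions $A,\tau:\R\to\R$ are Lipschitz continuous, with $0<A_*\le A\le A^*$ and $0<\tau_*\le\tau\le\tau^*$.
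\end{assumption}

In~\cite{GH25} the energy is moreover taken to be non-negative. We need a sign condition only for the last assertion of Theorem~\ref{TH:finite}.

\subsubsection{Well-posedness}

\begin{theorem}[Well-posedness, {\cite[Theorem~2.4]{GH25}}]\label{TH:main}
Let $\bfu^0=(u^0,z^0)\in(V+m)\times\LL^\infty(\Om)$. Then there is exactly one GF solution $\bfu=(u,z)$ with $\bfu(0)=\bfu^0$. It satisfies
\[
u\in\LL^2_\loc([0,\infty);\HH^2(\Om)),\qquad z\in\HH^1_\loc([0,\infty);\LL^\infty(\Om)),
\]
and, for all $0\le s\le t<\infty$, the energy-dissipation balance
\begin{equation}\tag{\textsf{EDB}}\label{EQ:EDB}
\calE(\bfu(t))+\int_s^t\int_\Om\Bigl(\bigl|\nabla\bigl(-\Delta u+f(u)-A(u)q\bigr)\bigr|^2+\frac{q^2}{\tau(u)}\Bigr)\dd x\dd r=\calE(\bfu(s)).
\end{equation}
If $\bfu_1,\bfu_2$ are GF solutions with initial values of this kind, then for all $0\le s\le t<\infty$
\begin{equation}\label{EQ:stability}
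\norm{\bfu_1(t)-\bfu_2(t)}_H\le\exp\Bigl(C\int_s^t\bigl(1+\ell\norm{q_1(r)}_\infty\bigr)^2\dd r\Bigr)\norm{\bfu_1(s)-\bfu_2(s)}_H,
\end{equation}
where $\ell:=\norm{A'}_{\LL^\infty(\R)}+\norm{\tau'}_{\LL^\infty(\R)}$ and $C=C(\beta,A^*,\tau_*)$.
\end{theorem}

For $z^0\in\LL^2(\Om)$, \cite[Theorem~2.6]{GH25} provides existence, an energy-dissipation inequality and weak--strong stability. The next theorem adds equality in the energy law and unconditional uniqueness. To state it, let $\norm{(w,y)}_\sharp^2:=\norm{w}_*^2+\norm{y}_{4/3}^2$.

\begin{theorem}[Finite-energy data]\label{TH:finite}
For every $\bfu^0\in\calX_m$ there is exactly one GF solution with $\bfu(0)=\bfu^0$. It satisfies $u\in\LL^2_\loc([0,\infty);\HH^2(\Om))$, $q\in\CC([0,\infty);\LL^2(\Om))$ and \eqref{EQ:EDB}. Any two such solutions obey
\begin{equation}\label{EQ:weak_stability}
\norm{\bfu_1(t)-\bfu_2(t)}_\sharp\le\e^{C_R(t-s)}\norm{\bfu_1(s)-\bfu_2(s)}_\sharp,\qquad0\le s\le t\le T,
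\end{equation}
where $C_R$ depends only on $\Om,\beta,A^*,\tau_*,\ell$ and $R:=\max_{[0,T]}\norm{q_1}_2$. They obey \eqref{EQ:stability} as soon as $z_1(0)\in\LL^\infty(\Om)$.

Finally, if $F\ge0$, $\calE(\bfu^0)\le E_0$ and $\norm{z^0}_\infty\le M$, then $\norm{q}_{\LL^2(0,T;\LL^\infty(\Om))}$ is bounded in terms of $\Om,T,E_0,M,m,\beta,A^*$ and $\tau_*$.
\end{theorem}

\section{Properties of the energy and its subdifferential}\label{SEC:energy}

Besides the Sobolev embeddings, we use three standard linear facts.

\emph{Interpolation.} For $w\in V$ and $\delta>0$,
\begin{equation}\label{EQ:interpolation}
\norm{w}_2^2\le\norm{\nabla w}_2\norm{w}_*,\qquad\norm{w}_4^2\le\delta\norm{\nabla w}_2^2+C(\Om,\delta)\norm{w}_*^2.
\end{equation}
The first inequality holds by duality. The second is Ehrling's lemma~\cite[Lemma~8]{Sim87}, since $V$ embeds compactly in $\LL^4(\Om)$ for $d\le3$.

\emph{Continuity in time.} The space $\LL^r(0,T;V)\cap\HH^1(0,T;V^*)$ embeds in $\CC([0,T];\LL^2(\Om))$, continuously for $r=2$ \cite[Chapter~1, Theorem~3.1]{LM72} and compactly for $r=\infty$ \cite[Corollary~4]{Sim87}.

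\emph{Neumann problem} \cite[Chapters~2 and~3]{Gri85}. Suppose $u\in\HH^1(\Om)$, $g\in\LL^2(\Om)$ and $(\nabla u,\nabla v)=(g,v)$ for all $v\in V$. Then $u\in\HH^2(\Om)$, $-\Delta u=g-\overline g$, $\nabla u\cdot\n=0$ on $\partial\Om$, and $\norm{u-\overline u}_{\HH^2(\Om)}\le C(\Om)\norm{g}_2$.

\medskip
Let $\rho:=(p+1)/p$ if $d\ge2$, and $\rho:=2$ if $d=1$. Then $\HH^1(\Om)\hookrightarrow\LL^{\rho'}(\Om)$. By the growth condition, or by $\HH^1(\Om)\hookrightarrow\CC(\overline\Om)$ if $d=1$,
\begin{equation}\label{EQ:nemytskii}
\HH^1(\Om)\ni u\mapsto f(u)\in\LL^\rho(\Om)\quad\text{is continuous, and bounded on bounded sets.}
\end{equation}

\begin{lemma}[Gateaux subdifferential]\label{LEM:subdifferential}
The energy is of class $\CC^1$ on $\calX_m$ with respect to the norm of $X$, and
\begin{equation}\label{EQ:DE}
\D\calE(\bfu)[\bfv]=(\nabla u,\nabla v)+(f(u),v)+(q,y-A(u)v),\qquad\bfv=(v,y)\in X.
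\end{equation}
For $\bfu\in\calX_m$ and $\bfmu=(\mu,\xi)\in H^*$, we have $\bfmu\in\subDG\calE(\bfu)$ if and only if $\pair{\bfmu}{\bfv}=\D\calE(\bfu)[\bfv]$ for all $\bfv\in X$, that is,
\begin{equation}\label{EQ:weak}
\xi=q\qquad\text{and}\qquad(\nabla u,\nabla v)+(f(u)-A(u)q,v)=(\mu,v)\quad\text{for all }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation under the integral gives \eqref{EQ:DE}. The derivative is continuous by \eqref{EQ:nemytskii} and because $q$ and $A(u)q$ depend continuously in $\LL^2(\Om)$ on $(u,z)\in\LL^2(\Om)^2$. For $\bfv\in X$, the two inequalities \eqref{EQ:gateaux} in the directions $\pm\bfv$ amount to $\pair{\bfmu}{\bfv}=\D\calE(\bfu)[\bfv]$. For $\bfv\notin X$, the left-hand side of \eqref{EQ:gateaux} is $+\infty$.
\end{proof}

\begin{lemma}[$\HH^2$-estimate]\label{LEM:H2}
If $(\mu,\xi)\in\subDG\calE(\bfu)$, then $u\in\HH^2(\Om)$, the function $-\Delta u+f(u)-A(u)q$ differs from $\mu$ by a constant, and
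\begin{equation}\label{EQ:H2}
\norm{u-m}_{\HH^2(\Om)}\le C(\Om)\bigl(\norm{\mu}_2+A^*\norm{q}_2+(\beta+1)\norm{u}_2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma(r):=f(r)+(\beta+1)r$ and $g:=\mu+A(u)q+(\beta+1)u$. Then \eqref{EQ:weak} reads
\[
(\nabla u,\nabla v)+(\gamma(u),v)=(g,v)\quad\text{for all }v\in V.
\]
Since $\gamma'\ge1$, the truncation $\gamma_k:=\max\{-k,\min\{\gamma,k\}\}$ is non-decreasing and varies only on a compact interval, so it is Lipschitz. Hence $v_k:=\gamma_k(u)-\overline{\gamma_k(u)}$ lies in $V$, and $\nabla u\cdot\nabla v_k\ge0$. Moreover $(\gamma(u)-\gamma_k(u))v_k\ge0$ pointwise, because $\abs{\overline{\gamma_k(u)}}\le k$. Therefore
\[
\norm{v_k}_2^2=(\gamma_k(u),v_k)\le(\gamma(u),v_k)\le\norm{g}_2\norm{v_k}_2.
\]
As $\gamma(u)\in\LL^1(\Om)$, we have $v_k\to\gamma(u)-\overline{\gamma(u)}$ a.e., and Fatou's lemma gives $\norm{\gamma(u)-\overline{\gamma(u)}}_2\le\norm{g}_2$. Now apply the result on the Neumann problem with right-hand side $g-\gamma(u)+\overline{\gamma(u)}$.
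\end{proof}

\begin{lemma}[Local semiconvexity]\label{LEM:semiconvex}
For every $R\ge0$ there is $L\ge0$ with the following property. If $\bfmu\in\subDG\calE(\bfu)$ and $\norm{q}_2\le R$, then
\[
\calE(\bfu+\bfv)-\calE(\bfu)\ge\pair{\bfmu}{\bfv}-L\norm{\bfv}_H^2\quad\text{for all }\bfv\in H.
\]
\end{lemma}

\begin{proof}
We may assume $\bfv=(v,y)\in X$. Let $\tilde q:=z+y-K(u+v)$. Since $K'=A$ is $\ell$-Lipschitz and $F''\ge-\beta$, we have pointwise
\[
\tfrac12\tilde q^2-\tfrac12q^2\ge q(\tilde q-q)\ge q\bigl(y-A(u)v\bigr)-\tfrac\ell2\abs{q}v^2,\qquad F(u+v)-F(u)\ge f(u)v-\tfrac\beta2v^2.
\]
Integrating, and using Lemma~\ref{LEM:subdifferential} and H\"older's inequality, we find
\[
\calE(\bfu+\bfv)-\calE(\bfu)-\pair{\bfmu}{\bfv}\ge\tfrac12\norm{\nabla v}_2^2-\tfrac12\bigl(\beta\abs{\Om}^{1/2}+\ell R\bigr)\norm{v}_4^2.
\]
The claim follows from \eqref{EQ:interpolation} with $\delta=(\beta\abs{\Om}^{1/2}+\ell R)^{-1}$.
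\end{proof}

\begin{proposition}[Chain rule]\label{PRO:chain}
Let $\bfu\in\AC^2([0,T];\calH_m)\cap\CC([0,T];\LL^2(\Om)^2)$ and $\bfmu\in\LL^2(0,T;H^*)$ satisfy $\bfmu\in\subDG\calE(\bfu)$ a.e. Then $E:=\calE\circ\bfu$ is absolutely continuous on $[0,T]$, and $\dot E=\pair{\bfmu}{\dot\bfu}$ a.e.
\end{proposition}

\begin{proof}
The energy is lower semicontinuous under convergence in $\LL^2(\Om)^2$: this is clear for the Dirichlet integral and the coupling term, and follows for the potential from Fatou's lemma and $F(r)\ge-C(1+r^2)$. Thus $E$ is lower semicontinuous, and in particular bounded below. Since $\norm{q}_2$ is bounded on $[0,T]$, Lemma~\ref{LEM:semiconvex} gives $L$ such that
\begin{equation}\label{EQ:key}
E(t)-E(s)\ge\pair{\bfmu(s)}{\bfu(t)-\bfu(s)}-L\norm{\bfu(t)-\bfu(s)}_H^2
\end{equation}
for all $t\in[0,T]$ and all $s$ in a set $\Sigma$ of full measure. Fixing one $t$ with $E(t)<\infty$ shows that $E\le C(1+\norm{\bfmu}_{H^*})$ a.e., so $E\in\LL^1(0,T)$.

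\smallskip
\emph{Step 1: The distributional derivative.}
Let $0\le\eta\in\CC_c^\infty(0,T)$. Take $t=s+h$ in \eqref{EQ:key}, multiply by $\eta(s)/\abs{h}$ and integrate in $s$. The difference quotients of $\bfu$ converge to $\dot\bfu$ in $\LL^2(\operatorname{supp}\eta;H)$, so the quadratic term contributes $O(\abs{h})$. The limits $h\searrow0$ and $h\nearrow0$ give opposite inequalities, whence
\[
-\int_0^TE\dot\eta\dd s=\int_0^T\pair{\bfmu}{\dot\bfu}\eta\dd s.
\]
Thus $E$ agrees a.e.\ with an absolutely continuous function $\widetilde E$ whose derivative is $\pair{\bfmu}{\dot\bfu}$. After removing a null set, we may assume $E=\widetilde E$ on $\Sigma$.

\smallskip
\emph{Step 2: Equality at every time.}
Fix $t\in[0,T]$. The function $\norm{\bfmu}_{H^*}^2$ is integrable near $t$, whereas $s\mapsto\abs{t-s}^{-1}$ is not. Hence there are $s_k\in\Sigma$ with $s_k\to t$ and $\abs{t-s_k}\norm{\bfmu(s_k)}_{H^*}^2\to0$. Since $\norm{\bfu(t)-\bfu(s_k)}_H\le C\abs{t-s_k}^{1/2}$, taking $s=s_k$ in \eqref{EQ:key} yields $E(t)\ge\lim_kE(s_k)=\widetilde E(t)$. Lower semicontinuity gives the reverse inequality.
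\end{proof}

\section{Existence, uniqueness, and stability estimate}\label{SEC:proofs}

\subsection{Proof of Theorem~\ref{TH:main}}

The boundedness of $z^0$ is not used before Step~3. Throughout, $T<\infty$ is arbitrary and $Q_T:=(0,T)\times\Om$.

\medskip
\emph{Step 1: Existence.}
Choose a sequence $(\bfv_j)$ with dense span in $X$, and let $X_n$ be the span of $\bfv_1,\dots,\bfv_n$. We seek a curve $\bfu_n$ in $\bfu^0+X_n$ such that
\begin{equation}\label{EQ:galerkin}
\bfu_n(0)=\bfu^0,\qquad\pair{\calG(\bfu_n)\dot\bfu_n}{\bfv}+\D\calE(\bfu_n)[\bfv]=0\quad\text{for all }\bfv\in X_n.
\end{equation}
In a basis of $X_n$, the matrix of $\calG(\bfu_n)$ is positive definite and depends continuously on $\bfu_n$. By Lemma~\ref{LEM:subdifferential} and Peano's theorem, \eqref{EQ:galerkin} has a maximal $\CC^1$-solution. Taylor expansion of $F$ at $m=\overline{u_n}$ shows that
\[
W_n:=\calE(\bfu_n)+\tfrac\beta2\norm{u_n-m}_2^2-\abs{\Om}F(m)\ge\tfrac12\norm{\nabla u_n}_2^2+\tfrac12\norm{q_n}_2^2.
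\]
Choosing $\bfv=\dot\bfu_n$ in \eqref{EQ:galerkin}, we obtain
\[
\dot W_n+\norm{\dot u_n}_*^2+\tau_*\norm{\dot z_n}_2^2\le\beta(u_n-m,\dot u_n)\le\beta\norm{\nabla u_n}_2\norm{\dot u_n}_*\le\beta^2W_n+\tfrac12\norm{\dot u_n}_*^2.
\]
The value $W_n(0)$ does not depend on $n$. By Gr\"onwall's lemma, $\bfu_n$ therefore exists for all times, and $\bfu_n-(m,0)$ is bounded in $\LL^\infty(0,T;X)\cap\HH^1(0,T;H)$. Along a diagonal subsequence we have, for every $T$,
\[
\bfu_n-\bfu\rightharpoonup0\ \text{ in }\LL^2(0,T;X)\cap\HH^1(0,T;H),\qquad u_n\to u\ \text{ in }\LL^2(Q_T)\text{ and a.e.},
\]
with a limit $\bfu\in\AC^2_\loc([0,\infty);\calH_m)$ that lies in $\calX_m$ for a.e.\ $t$ and satisfies $\bfu(0)=\bfu^0$.

Fix $\bfv_j=(v,y)$ and $\eta\in\CC_c(0,T)$. For $n\ge j$, equation \eqref{EQ:galerkin} gives
\[
\int_0^T\eta\Bigl[(\dot u_n,v)_*+(\dot z_n,\tau(u_n)y)+(\nabla u_n,\nabla v)+(f(u_n),v)+(q_n,y-A(u_n)v)\Bigr]\dd t=0.
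\]
In $\LL^2(Q_T)$ we have $\dot z_n\rightharpoonup\dot z$ and $q_n\rightharpoonup q$, while $\tau(u_n)y\to\tau(u)y$ and $A(u_n)v\to A(u)v$ by dominated convergence. The sequence $f(u_n)$ converges a.e.\ to $f(u)$ and is bounded in $\LL^\rho(Q_T)$ by \eqref{EQ:nemytskii}; as $\rho>1$, it converges weakly. So every term passes to the limit. Outside one null set of times, we conclude that $\pair{\calG(\bfu)\dot\bfu}{\bfv}+\D\calE(\bfu)[\bfv]=0$ for all $\bfv=\bfv_j$, and by density for all $\bfv\in X$. By Lemma~\ref{LEM:subdifferential}, this is \eqref{EQ:GFE}.

\medskip
\emph{Step 2: Regularity of $u$ and energy-dissipation balance.}
From now on, $\bfu$ is an arbitrary GF solution with $\bfu(0)=\bfu^0$. By Lemma~\ref{LEM:subdifferential}, for a.e.\ $t$ we have $(\mu,q)\in\subDG\calE(\bfu)$, where
\begin{equation}\label{EQ:system}
\mu:=-(-\Delta)^{-1}\dot u,\qquad q=-\tau(u)\dot z.
\end{equation}
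Hence $\norm{\nabla\mu}_2$ and $\norm{q}_2$ are square-integrable on $(0,T)$. So is $\norm{u}_2$, because $A_*\abs{u}\le\abs{K(u)}\le\abs{z}+\abs{q}$. Lemma~\ref{LEM:H2} now gives $u\in\LL^2(0,T;\HH^2(\Om))$, with measurability ensured by Pettis' theorem. Since $\dot u\in\LL^2(0,T;V^*)$, it follows that $u\in\CC([0,T];\LL^2(\Om))$. Proposition~\ref{PRO:chain} thus applies: $\calE\circ\bfu$ is absolutely continuous, and
\[
\ddt\calE(\bfu)=\pair{\dot u}{\mu}+(q,\dot z)=-\norm{\nabla\mu}_2^2-\int_\Om\frac{q^2}{\tau(u)}\dd x.
\]
Integrating, and identifying $\nabla\mu$ by Lemma~\ref{LEM:H2}, we obtain \eqref{EQ:EDB}.

\medskip
\emph{Step 3: Regularity of $z$.}
Since $\HH^2(\Om)\hookrightarrow\LL^\infty(\Om)$ and $1/\tau$, $K$ are Lipschitz, the functions $a:=1/\tau(u)$ and $b:=aK(u)$ belong to the Bochner space $\LL^2(0,T;\LL^\infty(\Om))$. As $z^0\in\LL^\infty(\Om)$, the formula
\begin{equation}\label{EQ:duhamel}
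\tilde z(t):=\e^{-\int_0^ta\dd r}z^0+\int_0^t\e^{-\int_s^ta\dd r}\,b(s)\dd s
\end{equation}
defines a solution $\tilde z\in\HH^1(0,T;\LL^\infty(\Om))$ of $\dot{\tilde z}=-a\tilde z+b$. By \eqref{EQ:system}, $z$ solves the same equation with the same initial value. Hence $\ddt\norm{z-\tilde z}_2^2\le0$, and $z=\tilde z$.

\medskip
\emph{Step 4: Stability and uniqueness.}
Let $\bfu_1,\bfu_2$ be GF solutions, $(w,y):=\bfu_1-\bfu_2$, and $c:=\max\{1,A^*,1/\tau_*\}^2$. Since $\abs{q_1-q_2}\le\abs{y}+A^*\abs{w}$, both $B=A$ and $B=1/\tau$ satisfy the pointwise bound
\begin{align*}
\abs{B(u_1)q_1-B(u_2)q_2}&\le\abs{B(u_1)-B(u_2)}\abs{q_1}+B(u_2)\abs{q_1-q_2}\\
&\le c\bigl(\abs{y}+(1+\ell\abs{q_1})\abs{w}\bigr)=:P.
\end{align*}
Subtract the equations \eqref{EQ:weak} for the two solutions and take $v=w$. Using \eqref{EQ:system} and $f'\ge-\beta$, we get for a.e.\ $t$
\begin{equation}\label{EQ:difference}
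\frac12\ddt\norm{w}_*^2+\norm{\nabla w}_2^2\le\beta\norm{w}_2^2+(P,\abs{w}),\qquad\abs{\dot y}\le P.
\end{equation}
Now suppose $z_1(0)\in\LL^\infty(\Om)$. By Steps~2 and~3, $\Lambda:=1+\ell\norm{q_1}_\infty$ lies in $\LL^2(0,T)$, and $P\le c\Lambda(\abs{w}+\abs{y})$. With $c_0:=\beta+2c$, we infer from \eqref{EQ:difference}, \eqref{EQ:interpolation} and Young's inequality that
\begin{align*}
\frac12\ddt\norm{(w,y)}_H^2+\norm{\nabla w}_2^2&\le c_0\Lambda\bigl(\norm{w}_2^2+\norm{y}_2^2\bigr)\\
&\le\norm{\nabla w}_2^2+\bigl(c_0+\tfrac14c_0^2\bigr)\Lambda^2\norm{(w,y)}_H^2.
\end{align*}
Gr\"onwall's lemma gives \eqref{EQ:stability} with $C=c_0+c_0^2/4$, and uniqueness follows.\qed

\subsection{Proof of Theorem~\ref{TH:finite}}

Steps~1 and~2 above apply to every $\bfu^0\in\calX_m$. They give existence, the stated regularity and \eqref{EQ:EDB}. Step~4 gives \eqref{EQ:stability} whenever $z_1(0)$ is bounded, and it gives \eqref{EQ:difference} for any two solutions. By H\"older's inequality,
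\[
\norm{P}_{4/3}\le c\norm{y}_{4/3}+c\bigl(\abs{\Om}^{1/2}+\ell R\bigr)\norm{w}_4\quad\text{a.e. in }(0,T).
\]
The function $\norm{y}_{4/3}$ is absolutely continuous, with derivative at most $\norm{\dot y}_{4/3}$. Thus \eqref{EQ:difference} and \eqref{EQ:interpolation} imply
\begin{align*}
\frac12\ddt\norm{(w,y)}_\sharp^2+\norm{\nabla w}_2^2&\le\beta\abs{\Om}^{1/2}\norm{w}_4^2+\norm{P}_{4/3}\bigl(\norm{w}_4+\norm{y}_{4/3}\bigr)\\
&\le\norm{\nabla w}_2^2+C_R\norm{(w,y)}_\sharp^2.
\end{align*}
This proves \eqref{EQ:weak_stability}, and with it uniqueness.

Under the hypotheses of the last assertion, \eqref{EQ:EDB} gives $\norm{\nabla u}_2^2+\norm{q}_2^2\le2E_0$ and $\int_0^T\norm{\nabla\mu}_2^2\dd t\le E_0$. By \eqref{EQ:H2} and Poincar\'e's inequality, the norm of $u$ in $\LL^2(0,T;\LL^\infty(\Om))$ is then bounded in terms of $\Om,T,E_0,m,\beta$ and $A^*$. The assertion follows, since \eqref{EQ:duhamel} yields
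\[
\norm{q(t)}_\infty\le M+\frac{A^*}{\tau_*}\int_0^t\norm{u(s)}_\infty\dd s+A^*\norm{u(t)}_\infty
\]
for a.e.\ $t$.\qed

\end{document}
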